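\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restateone}{Theorem~\ref{thm:one}}
\newtheorem*{restatepos}{Theorem~\ref{thm:pos}}
\newtheorem*{restateind}{Theorem~\ref{thm:ind}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\Adm}{\mathfrak{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
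\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[On cable knots and summands of the concordance group]{On cable knots and summands of the concordance group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every knot $K$ with $\tau(K)>0$ the cables $\{K_{p,1}\}_{p=2}^\infty$ are a basis for an infinite rank summand of the smooth knot concordance group. When $\tau(K)=\pm1$ the same is true of $\{K_{p,1}\}_{p=1}^\infty$. This removes the genus hypothesis and the restriction to powers of two from a theorem of Feller--Park--Ray. We also show that the $(p,1)$ cables of any knot with non-zero $\eps$--invariant are linearly independent. The proofs use concordance homomorphisms obtained by truncating the standard complexes of Dai--Hom--Stoffregen--Truong.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{smooth concordance} between two oriented knots in $S^3$ is a smooth annulus in $S^3\times[0,1]$ running from one to the other. Connected sum turns the set of concordance classes into an abelian group $\C$. The \emph{topologically slice} knots, those bounding locally flat disks in $B^4$, give a subgroup $\T\subset\C$. It is known that $\T$ has a free summand of infinite rank~\cite{Hom15, OSS17, DHST21}.

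Write $K_{p,q}$ for the $(p,q)$ cable of a knot $K$, where $p$ is the longitudinal winding, so that $K_{1,1}=K$. The cables with $q=\pm1$ are of special interest. They send slice knots to slice knots and $\T$ to $\T$, so no topological concordance invariant can separate the cables $K_{p,1}$ of a topologically slice knot. One would like to know for which $K$ these cables are linearly independent in $\C$, and for which $K$ they span a summand.

Using the Upsilon invariant, Feller--Park--Ray~\cite[Theorem 1.1]{FPR19} proved that $\{K_{2^i,1}\}_{i=0}^\infty$ is a basis for a summand of $\C$ provided that $\tau(K)=g_c(K)=1$, where $g_c$ is the concordance genus. We show that the hypothesis on the genus is unnecessary and that every $p$ may be used.

\begin{theorem}\label{thm:one}
If $\tau(K)=\pm1$, then $\{K_{p,1}\}_{p=1}^\infty$ is a basis for an infinite rank summand of $\C$.
\end{theorem}

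The statement is false for every other value $n$ of $\tau$, since $n$ times the class of the right-handed trefoil does not belong to a basis of a summand. When $\tau$ is positive, however, the companion itself is the only member of the family that has to be discarded. Below, $\eps$ is Hom's invariant~\cite{Hom14a}, which is non-zero whenever $\tau$ is.

\begin{theorem}\label{thm:pos}
If $\tau(K)>0$, or if $\eps(K)=-1$, then $\{K_{p,1}\}_{p=2}^\infty$ is a basis for an infinite rank summand of $\C$.
\end{theorem}

This applies, for instance, to every quasipositive knot that is not slice~\cite{Pla04}. Note that $K$ may be divisible in $\C$ by any integer we like. Allowing both signs of $q$ covers all knots with non-zero $\eps$--invariant.

\begin{corollary}\label{cor:sign}
Let $\eps(K)\neq0$ and put $q=-\eps(K)$. Then $\{K_{p,q}\}_{p=2}^\infty$ is a basis for an infinite rank summand of $\C$. If $K$ is topologically slice, then $\C$ may be replaced by $\T$, here and in Theorems~\ref{thm:one} and~\ref{thm:pos}.
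\end{corollary}

For linear independence alone, which is much easier, the sign plays no role.

\begin{theorem}\label{thm:ind}
If $\eps(K)\neq 0$, then $\{K_{p,1}\}_{p=1}^\infty$ is linearly independent in $\C$.
\end{theorem}

Let us compare these results with earlier work. Kim--Park~\cite{KP18} proved that $\{D_{p,1}\}_{p=2}^\infty$ spans a summand, for $D$ the positive untwisted Whitehead double of the right-handed trefoil. Their argument applies to any companion that is $\nu^+$--equivalent to the trefoil, and by a theorem of Sato~\cite{Sato} this includes all knots with $\tau=g_c=1$. Chen~\cite{Chen21} and Hanselman--Watson~\cite{HW23} obtained summands from iterated cables of $D$. In all of these results the companion has the same standard complex as the trefoil, whereas we impose conditions only on $\tau$ or $\eps$. In a different direction, Davis--Park--Ray~\cite{DPR21} and Hom--Kang--Park--Stoffregen~\cite{HKPS22} proved linear independence for families of $(p,1)$ cables of particular knots with $\eps=0$, about which our methods say nothing.

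We rely on two tools: the classification of knot Floer complexes modulo $UV$ by standard complexes, due to Dai--Hom--Stoffregen--Truong~\cite{DHST21}, and the cabling formula of Hanselman--Watson~\cite{HW23}. The homomorphisms $\varphi_m$ of~\cite{DHST21} do not suffice to prove Theorem~\ref{thm:pos}, even for the torus knot $T_{2,7}$ (Remark~\ref{rem:T27}). In Section~\ref{sec:trunc} we produce more homomorphisms, by showing that certain ways of cutting off a standard complex are additive. In Section~\ref{sec:cables} we describe the standard complex of $K_{p,1}$ and prove Theorem~\ref{thm:ind}. The results on summands are proved in Section~\ref{sec:summands}.

Our theorems leave one case with $\eps\neq0$ undecided.

\begin{question}\label{q:remaining}
Suppose that $\eps(K)=1$, and that $\tau(K)=0$ or $\tau(K)\leq-2$. Does the linearly independent family $\{K_{p,1}\}_{p=2}^\infty$ span a summand of $\C$?
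\end{question}

By Corollary~\ref{cor:sign}, the $(p,-1)$ cables of such a knot do. See also Remark~\ref{rem:remaining}.

\section{Preliminaries}\label{sec:prelim}

Let $\F=\Z/2\Z$ and $\cR=\F[U,V]/(UV)$. Following~\cite{DHST21}, a \emph{knot-like complex} is a finitely generated, free, bigraded complex $C$ over $\cR$ such that $H_*(C/U)/\text{torsion}\cong\F[V]$ and $H_*(C/V)/\text{torsion}\cong\F[U]$, with suitably normalized gradings. A \emph{local map} is a homogeneous $\cR$--linear chain map inducing an isomorphism on $H_*(C/U)/\text{torsion}$, and two complexes are \emph{locally equivalent} if there are local maps in both directions. The equivalence classes form an abelian group $\KK$ under tensor product, with inverses given by duals. We take all complexes to be \emph{reduced}, meaning that $\partial\equiv0$ modulo $(U,V)$.

It will be convenient to encode standard complexes by elements of the free group on two letters $R$ and $L$. For non-zero integers $h$ and $v$, we call $[h,v]=R^hL^v$ a \emph{step}, and we call $R^h$ and $L^v$ its \emph{syllables}, of lengths $|h|$ and $|v|$. A \emph{standard word} is a possibly empty product
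\begin{equation}\label{eq:word}
w=[h_1,v_1][h_2,v_2]\cdots[h_n,v_n].
\end{equation}
Its \emph{standard complex} has generators $x_0,\dots,x_{2n}$, a horizontal arrow of length $|h_k|$ between $x_{2k-2}$ and $x_{2k-1}$, and a vertical arrow of length $|v_k|$ between $x_{2k-1}$ and $x_{2k}$. Each of these arrows points away from $x_{2k-1}$ exactly when the corresponding exponent is positive. A horizontal or vertical arrow of length $a$ from $x$ to $y$ contributes $U^ay$ or $V^ay$, respectively, to $\partial x$. In the notation of~\cite{DHST21} this complex is $C(h_1,-v_1,\dots,h_n,-v_n)$. Dualizing negates all the exponents, and the right-handed trefoil corresponds to $[1,1]$.

We collect the facts that we need.

\begin{proposition}[{\cite{DHST21}}]\label{prop:dhst}
\leavevmode
\begin{enumerate}
\item The group $\KK$ is totally ordered, hence torsion-free, and the knot Floer complex modulo $UV$ defines a homomorphism $\C\to\KK$.
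\item Every knot-like complex is locally equivalent to a unique standard complex, and contains that complex as a direct summand.
\item Exchanging $U$ and $V$ gives an automorphism of $\KK$. It reverses the sequence $(h_1,v_1,\dots,h_n,v_n)$ and fixes the class of every knot.
\item For each $m\geq1$, the count $\#\{k\mid h_k=m\}-\#\{k\mid h_k=-m\}$ is a homomorphism $\KK\to\Z$.
\item If \eqref{eq:word} is the word of a knot $K$, then $\tau(K)=\sum h_k=\sum v_k$. The word is empty if and only if $\eps(K)=0$, and otherwise $\eps(K)=\sgn h_1=\sgn v_n$.
\end{enumerate}
\end{proposition}

We identify elements of $\KK$ with standard words, and we use the same symbol for a knot and its word. Juxtaposition and powers refer to the free group, while $+$ is the operation of $\KK$. By (3) and (4), the functions
\[
\varphi_m(w)=\#\{k\mid v_k=m\}-\#\{k\mid v_k=-m\}\qquad\text{and}\qquad r(w)=\sum_k h_k
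\]
are homomorphisms $\KK\to\Z$. They are also additive under juxtaposition of standard words. On knots we have $\tau=\sum_m m\varphi_m$.

\begin{definition}
A family in an abelian group is a \emph{basis for a summand} if it is linearly independent and the subgroup it generates is a direct summand. A family $\Lambda$ of homomorphisms $\C\to\Z$ is \emph{locally finite} if each element of $\C$ is killed by all but finitely many members of $\Lambda$.
\end{definition}

The usual way to detect a summand is to find homomorphisms whose values form a triangular matrix with units on the diagonal, as in~\cite{OSS17, FPR19}. We need a more flexible criterion. In what follows, sequences of coefficients $(c_p)$ always have finite support.

\begin{lemma}\label{lem:criterion}
Let $\Lambda$ be a countable, locally finite family of homomorphisms $\C\to\Z$, and let $\{J_p\}$ be knots indexed by a set of positive integers. Assume the following.
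\begin{enumerate}
\item[(i)] For every prime $\ell$, if $c_p\in\Z/\ell\Z$ and $\sum_p\lambda(J_p)c_p=0$ for all $\lambda\in\Lambda$, then every $c_p$ is zero.
\item[(ii)] For every finite $\Lambda_0\subset\Lambda$ there are integers $N\neq0$ and $p_0$ such that, if $c_p\in\Q/\Z$ and $\sum_p\lambda(J_p)c_p=0$ for all $\lambda\in\Lambda\setminus\Lambda_0$, then $Nc_p=0$ for all $p\geq p_0$.
\end{enumerate}
Then $\{J_p\}$ is a basis for a summand of $\C$.
\end{lemma}

\begin{proof}
The members of $\Lambda$ are the components of a homomorphism $\Psi\colon\C\to A=\bigoplus_\Lambda\Z$. Let $B$ be the span of the elements $b_p=\Psi(J_p)$. By (i), the $b_p$ are linearly independent and $A/B$ is torsion-free. It suffices to show that $A/B$ is free. Indeed, $A$ then retracts onto $B$, and following $\Psi$ by this retraction and by the map $b_p\mapsto J_p$ retracts $\C$ onto the span of the $J_p$.

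By Pontryagin's criterion~\cite[Theorem 19.1]{Fuchs}, a countable torsion-free abelian group is free if all of its subgroups of finite rank are finitely generated. Let $H\subset A/B$ have finite rank. There is a finite set $\Lambda_0$ such that any $a\in A$ representing an element of $H$ can be written as $a_0+\sum c_pb_p$, with $a_0\in\bigoplus_{\Lambda_0}\Q$ and $c_p\in\Q$. Take $N$ and $p_0$ as in (ii). Since the coordinates of $a$ are integers, $Nc_p\in\Z$ for $p\geq p_0$. The element $Na-\sum_{p\geq p_0}Nc_pb_p$ of $A$ is supported on the union of $\Lambda_0$ and the supports of the $b_p$ with $p<p_0$, a finite set independent of $a$. Hence $NH\cong H$ is finitely generated.
\end{proof}

\section{Truncation homomorphisms}\label{sec:trunc}

\begin{definition}
Let $w$ be a standard word, and let $j\geq2$ and $m\geq1$.
\begin{enumerate}
\item $P_jw$ is the longest initial string of steps $[h,v]$ of $w$ that all have $|h|<j$.
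\item $S_jw$ is the longest final string of steps of $w$ that all have $|v|<j$.
\item $Q_mw$ is the longest initial string of steps of $w$ that all have $|h|=1$ and $|v|\geq m$.
\end{enumerate}
\end{definition}

Whether $P_jw$ or $Q_mw$ is empty depends only on the first step of $w$, whose relation to the order on $\KK$ was studied by Hom~\cite{Hom14b, Hom15}. We will show that the truncations themselves are additive. For $Q_m$ we use the fact that knot Floer complexes are defined over $\F[U,V]$.

For a knot-like complex $C$, put $\widehat C=C/(U,V)$ and define $\Phi\colon\widehat C\to\widehat C$ by $\partial\equiv U\Phi$ modulo $(U^2,V)$. This is the basepoint map of~\cite{Sar15}; in a standard complex it counts horizontal arrows of length one. Call $C$ \emph{admissible} if $\Phi$ is the reduction modulo $V$ of an $\F[V]$--linear chain map $C/U\to C/U$. This property passes to tensor products, duals and direct summands. By Proposition~\ref{prop:dhst}(2), the admissible standard words therefore form a subgroup $\Adm\subset\KK$. The word of every knot lies in $\Adm$: if the differential over $\F[U,V]$ is written as $\partial_0+U\partial_1+U^2\partial_2+\cdots$, with matrices $\partial_i$ over $\F[V]$, then $\partial_1$ commutes with $\partial_0$ and reduces to $\Phi$.

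Restrictions of the following kind appear in~\cite{Hom15} and are studied systematically in~\cite{Pop23}.

\begin{lemma}\label{lem:adm}
With the convention $1/v_0=0$, the word \eqref{eq:word} is admissible if and only if
\begin{equation}\label{eq:adm}
h_k\Bigl(\frac1{v_{k-1}}+\frac1{v_k}\Bigr)>0\qquad\text{whenever }|h_k|=1.
\end{equation}
In particular, $Q_m$ takes $\Adm$ to itself.
\end{lemma}

\begin{proof}
Put $t(x_0)=0$. For each vertical arrow, of length $a$ say, put $t=-1/a$ at its source and $t=1/a$ at its target. Then $t(x_{2k})=1/v_k=-t(x_{2k-1})$, so \eqref{eq:adm} says that $t(x)<t(y)$ for each horizontal arrow $x\to y$ of length one. In this proof $\partial$ is the differential of $C/U$, and $x'$ and $y'$ are the other ends of the vertical arrows at $x$ and $y$, whose lengths we call $a$ and $b$.

Let $g$ be a chain map lifting $\Phi$, and let $x\to y$ be horizontal of length one. If $y$ is a vertical source, then the coefficient of $y'$ in $\partial gx=g\partial x$ has $V$--adic order exactly $b$. So $x$ is a vertical source and $a\leq b$. If $a=b$, then $y'$ appears in $\Phi x'$, and the four generators form a square of arrows, which does not occur in a standard complex. Thus $t(x)<t(y)$. The case where $x$ is a vertical target is dual to this one. In the remaining case $t(x)\leq0\leq t(y)$, and at most one of $x$ and $y$ is $x_0$.

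Conversely, suppose that $t(x)<t(y)$. Send $x\mapsto y$. If $x$ and $y$ are both vertical sources or both vertical targets, also send $x'\mapsto V^{|a-b|}y'$. Send all other generators to zero. This is a chain map whose reduction modulo $V$ consists of the single arrow $x\to y$. The sum of these maps lifts $\Phi$.
\end{proof}

We will use \eqref{eq:adm} in the following form: if $|h_k|=1$ and one of $v_{k-1},v_k$ has sign opposite to $h_k$, then the other exists, has the sign of $h_k$, and is strictly smaller in absolute value.

\begin{proposition}\label{prop:trunc}
The maps $P_j,S_j\colon\KK\to\KK$ and $Q_m\colon\Adm\to\Adm$ are homomorphisms.
\end{proposition}

\begin{proof}
The map $S_j$ is conjugate to $P_j$ by the automorphism of Proposition~\ref{prop:dhst}(3). So let $(\Pi,G)$ be either $(P_j,\KK)$ or $(Q_m,\Adm)$. We will show that
\begin{enumerate}
\item[(a)] the image of $\Pi$ is a subgroup of $G$;
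\item[(b)] there is an equivalence relation $\approx$ on $G$, compatible with addition, with $w\approx\Pi w$ for all $w$;
\item[(c)] the only element $w$ of the image of $\Pi$ with $w\approx0$ is $0$.
\end{enumerate}
The proposition follows by applying (c) to $\Pi(w+w')-\Pi w-\Pi w'$.

(a) A standard complex $C$ is in the image of $P_j$ exactly when $U^{j-1}$ annihilates the torsion of $H_*(C/V)$. It is in the image of $Q_m$ exactly when it is admissible, $U$ annihilates that torsion, and the differential of $C/U$ is divisible by $V^m$. Each of these conditions passes to tensor products, duals and direct summands. Now use Proposition~\ref{prop:dhst}(2).

(b) We ignore gradings from here on. Call a chain map of free $\F[V]$--complexes a \emph{tower map} if it induces an isomorphism on homology modulo torsion. Tower maps are closed under composition and, by the K\"unneth theorem, under tensor product.

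For $P_j$, write $C\approx C'$ if there are $\cR$--linear chain maps in both directions between $C/U^j$ and $C'/U^j$ whose reductions modulo $U$ are tower maps. This relation is implied by local equivalence and is compatible with tensor products. Modulo $U^j$, the complex of $P_jw$ is a direct summand of that of $w$, and it contains the generator $x_0$ of the tower. Hence $w\approx P_jw$.

For $Q_m$, write $\hat x\in\widehat C$ for the reduction of $x\in C/U$, and consider the $m$th page of the Bockstein spectral sequence of $C/U$,
\[
E_m(C)=\{\hat x\mid \partial x\in V^m(C/U)\}\big/\{\hat x\mid V^{m-1}x\in\partial(C/U)\}.
\]
It is functorial for chain maps over $\F[V]$, and there is a natural isomorphism $E_m(C)\otimes E_m(C')\cong E_m(C\otimes C')$. (To check this, split $C/U$ and $C'/U$ into single generators and single arrows; the product of arrows of lengths $a\leq b$ is a sum of two arrows of length $a$.) If $C$ is admissible, then $\Phi$ induces an endomorphism of $E_m(C)$, and on a tensor product this endomorphism is $\Phi\otimes1+1\otimes\Phi$. For admissible complexes, write $C\approx C'$ if there are tower maps in both directions between $C/U$ and $C'/U$ which commute with $\Phi$ on $E_m$. This is compatible with tensor products. It is implied by local equivalence, because reducing the equation $f\partial=\partial f$ modulo $(U^2,V)$ shows that a chain map $f$ over $\cR$ commutes with $\Phi$ on $\widehat C$.

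In a standard complex, $E_m$ has a basis consisting of the generators that do not lie on a vertical arrow of length less than $m$, and $\Phi$ counts horizontal arrows of length one between these generators. Suppose that $Q_mw$ consists of the first $k<n$ steps of $w$. Modulo $U$ it is a direct summand of $w$. The only arrow joining it to the rest of $w$ is the horizontal arrow between $x_{2k}$ and $x_{2k+1}$. Either this arrow has length at least two, or $x_{2k+1}$ is not in the basis of $E_m$. So the inclusion and the projection both commute with $\Phi$ on $E_m$, and $w\approx Q_mw$.

(c) Suppose that $w\approx0$ is a non-empty word in the image of $\Pi$. Replacing $w$ by $-w$ if necessary, we may assume that $h_1<0$, so that there is a horizontal arrow $x_0\to x_1$. Let $f$ be a map from the trivial complex to $w$ as in the definition of $\approx$. The coefficient of $x_0$ in $f(1)$ has constant term $1$. If $\Pi=P_j$, then modulo $V$ the coefficient of $x_1$ in $\partial f(1)$ has $U$--adic order $|h_1|<j$, so $f$ is not a chain map. If $\Pi=Q_m$, then $E_m(w)$ has all of the generators as a basis and $x_1$ appears in $\Phi f(1)$, although $\Phi(1)=0$. Both are contradictions.
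\end{proof}

We now define the family $\Lambda$ to which Lemma~\ref{lem:criterion} will be applied. It consists of the following homomorphisms $\C\to\Z$. For $m\geq1$ we take
\[
\varphi_m,\qquad u_m=r\circ Q_m,\qquad \rho_m=r\circ S_{m+1}Q_m.
\]
Thus $\rho_m(w)$ is the sum of the exponents $h$ over the longest final string of steps of $Q_mw$ that all have $|v|=m$. For $m\geq2$ we put $\chi_m=r-2\varphi_m-2\varphi_{m-1}$ and take
\begin{align*}
\nu_m&=\varphi_m\circ(1-P_2), & \kappa_m&=\varphi_1\circ(S_mP_2-P_2S_m),\\
\theta_m&=r\circ(1-S_m)(1-P_2), & \xi_m&=\chi_m\circ(S_{m+1}-S_m)(P_3-P_2).
\end{align*}

\begin{observation}\label{obs:vanish}
If every step of $w$ with $|v|\geq m$ lies in $P_2w$, then $\nu_m$, $\kappa_m$, $\theta_m$ and $\xi_m$ vanish on $w$. The family $\Lambda$ is locally finite.
\end{observation}

\begin{proof}
We can write $w=xyz$ with $P_2w=xy$ and $S_mw=yz$. Then $S_mP_2w=y=P_2S_mw$, and the vanishing of $\nu_m$, $\kappa_m$ and $\theta_m$ follows. Moreover $P_3w=xyz'$ for an initial string $z'$ of $z$, and $S_iP_3w=(S_iP_2w)z'$ for $i=m,m+1$. So $\xi_m(w)=0$. Finally, if $m$ exceeds every $|v_k|$, then the hypothesis is vacuous, $\varphi_m(w)=0$, and $Q_mw$ is empty.
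\end{proof}

\section{Cable knots}\label{sec:cables}

For the rest of the paper, $K$ is a knot with $\eps=\eps(K)\neq0$ and $\tau=\tau(K)$, and \eqref{eq:word} is its word. Given $p\geq2$, put
\[
G_g=R^gL^{p-g}\quad(0\leq g\leq p),\qquad w_c=G_c^{h_1}G_{c-1}^{v_1}\cdots G_c^{h_n}G_{c-1}^{v_n}\quad(1\leq c\leq p).
\]
The next statement is the case $q=1$ of the Hanselman--Watson formula, translated into words.

\begin{proposition}[{\cite[Theorem 1]{HW23}}]\label{prop:HW}
The word of $K_{p,1}$ is obtained from
\begin{equation}\label{eq:cable}
w_1\,G_1^{-2\tau}\,w_2\,G_2^{-2\tau}\cdots w_{p-1}\,G_{p-1}^{-2\tau}\,w_p
\end{equation}
by reducing it in the free group and deleting any initial power of $L$ and final power of $R$.
\end{proposition}

\begin{proof}
The standard complex of $K$ corresponds to the distinguished component $\gamma_0(K)$ of its immersed curve, with horizontal and vertical arrows corresponding to right and left arcs~\cite{HW23, Han26}. We view $\gamma_0(K)$ as an arc crossing a vertical strip from left to right, in the complement of a column of pegs. Record $R$ or $L$ each time such an arc descends past a peg on the right or on the left of the column, and $R^{-1}$ or $L^{-1}$ each time it ascends. Pulling the arc tight amounts to reducing the resulting word and deleting an initial power of $L$ and a final power of $R$. The tight arc $\gamma_0(K)$ spells \eqref{eq:word}; it first meets the line of pegs at height $\tau$ and leaves it at height $-\tau$.

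By~\cite{HW23}, the arc $\gamma_0(K_{p,1})$ is obtained as follows. Join $p$ copies of $\gamma_0(K)$ side by side, stretch vertically by a factor of $p$, place each column of pegs one unit lower than the previous one, and slide all pegs horizontally onto one line. Number the columns $1,\dots,p$, and let gap $g$ be the region having exactly $g$ columns to its left. Before moving the pegs, record $G_g$ or $G_g^{-1}$ whenever the arc descends or ascends past a row of pegs in gap $g$. The $c$th copy contributes $w_c$, and the segment joining it to the next copy contributes $G_c^{-2\tau}$. Afterwards each row has become $p$ consecutive pegs, with columns $1,\dots,p$ appearing from top to bottom. A descent in gap $g$ passes to the right of the first $g$ of these and to the left of the others, so it spells $R^gL^{p-g}$.
\end{proof}

We refer to the factors $G_g^{\pm1}$ of \eqref{eq:cable} as its positive and negative \emph{letters}. There is very little cancellation between them.

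\begin{observation}\label{obs:reduce}
The first two and the last two letters of each $w_c$ have sign $\eps$. The non-trivial syllables $R^{\pm g}$ and $L^{\pm(p-g)}$ of the letters of \eqref{eq:cable} are syllables of the reduced word, with the following exceptions.
\begin{enumerate}
\item A block $G_0^{v_k}=L^{pv_k}$ or $G_p^{h_k}=R^{ph_k}$ merges with any adjacent syllables in the same generator. This changes its exponent by at most $p-1$.
\item If $0<g,g'<p$ and the corresponding letters are adjacent with opposite signs, then $g'-g=\pm1$ and two syllables merge into one of length one:
\[
G_gG_{g'}^{-1}=R^gL^{g'-g}R^{-g'},\qquad G_g^{-1}G_{g'}=L^{g-p}R^{g'-g}L^{p-g'}.
\]
\end{enumerate}
In particular, every step of $K_{p,1}$ with $|v|\geq p$ lies in $P_2K_{p,1}$.
\end{observation}

\begin{proof}
If $|h_1|=1$, then $v_1$ has sign $\eps$ by \eqref{eq:adm}. This proves the claim about the first two letters, and the last two are handled by Proposition~\ref{prop:dhst}(3). Consecutive blocks of letters in \eqref{eq:cable} have indices differing by one, except where $w_c$ meets $w_{c+1}$ when $\tau=0$, and there the signs agree. So (1) and (2) list all adjacent syllables in the same generator. In (1), if there is such a syllable on each side, the two have opposite signs. The merged exponents are all non-zero, so nothing further cancels. Finally, an $L$--syllable of length at least $p$ involves $G_0$, which occurs only in $w_1$, and the $R$--syllables of $w_1$ have length one.
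\end{proof}

Combining this with Observation~\ref{obs:vanish} gives
\begin{equation}\label{eq:vanish}
\nu_m(K_{p,1})=\kappa_m(K_{p,1})=\theta_m(K_{p,1})=\xi_m(K_{p,1})=0\qquad\text{for }2\leq p\leq m.
\end{equation}

Let $e_k=\sgn h_k$ for $1\leq k\leq n$. If $\tau\neq0$, let $e=e_{n+1}=-\sgn\tau$. For $k<n$, and also for $k=n$ if $\tau\neq0$, the block $G_0^{v_k}$ gains $L^{p-1}$ when $e_k=1$ and gains $L^{1-p}$ when $e_{k+1}=-1$. Its exponent therefore becomes
\[
v_k(p)=pv_k+(p-1)\frac{e_k+e_{k+1}}2.
\]
We also use this formula for $p=1$, where it gives $v_k$. The number $v_k(p)$ has the sign of $v_k$, and
\begin{equation}\label{eq:length}
|v_k(p)|=(|v_k|+\delta_k)\,p-\delta_k,\qquad\text{where }\ \delta_k=\sgn(v_k)\frac{e_k+e_{k+1}}2\in\{-1,0,1\}.
\end{equation}
If $|v_k|=1$, then \eqref{eq:adm} and Proposition~\ref{prop:dhst}(3) show that $e_k$ or $e_{k+1}$ equals $v_k$, so that $\delta_k\geq0$. Thus $|v_k|+\delta_k\geq1$ in all cases. It follows that $|v_k(p)|$ is strictly increasing in $p$ and that $|v_k(p)|\geq p$.

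This is already enough for linear independence. The argument is a version of the one used by Hom in~\cite{Hom14b}.

\begin{restateind}
If $\eps(K)\neq 0$, then $\{K_{p,1}\}_{p=1}^\infty$ is linearly independent in $\C$.
\end{restateind}

\begin{proof}
For a word with first step $[h,v]$, put $d=|v|$ if $|h|=1$ and $d=0$ otherwise. Then $Q_m$ kills the word exactly when $m>d$. If $|h_1|\geq2$, then $d(K_{p,1})=p-1$. If $|h_1|=1$, then $d(K_{p,1})=|v_1(p)|$; note that $n\geq2$ when $\tau=0$. Both formulas hold for all $p\geq1$, so $d(K_{p,1})$ is strictly increasing.

Consider a relation $\sum c_qK_{q,1}=0$, and suppose that $p$ is the largest index with $c_p\neq0$. Since $\KK$ is torsion-free and the word of $K$ is non-empty, $p\geq2$. Applying $Q_m$ with $m=d(K_{p,1})$ gives $c_pQ_m(K_{p,1})=0$, which is impossible for the same reason.
\end{proof}

For the results on summands we need to follow the word of the cable further.

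\begin{lemma}\label{lem:start}
Let $\tau\neq0$ and $p\geq2$. The word of $K_{p,1}$ begins with
\[
X=\Bigl(\prod_{k=1}^n[e_k,e_k(p-1)]^{|h_k|-1}\,[e_k,v_k(p)]\Bigr)\,[e,e(p-1)]^{2|\tau|-1},
\]
and all later steps have $|v|\leq p-1$. If $p=2$, then $P_2K_{p,1}$ is $X$ when $\tau>0$ and $X[1,1]$ when $\tau<0$. If $p\geq3$, then
\[
P_2K_{p,1}=\begin{cases}
X[1,p-1]&\text{if }\tau<0,\ \eps=1,\\
X[1,1]&\text{if }\tau<0,\ \eps=-1,\\
X[-1,2-p]&\text{if }\tau>0,\ \eps=-1,\\
X[1,p-2]&\text{if }\tau>0,\ h_1\geq2,\\
X[1,p-2][1,p-1]^{v_1}&\text{if }\tau>0,\ h_1=1,\ e_2=1,\\
X[1,p-2][1,p-1]^{v_1-1}[1,1]&\text{if }\tau>0,\ h_1=1,\ e_2=-1.
\end{cases}
\]
\end{lemma}

\begin{proof}
After an initial power of $L$ is deleted, $w_1G_1^{-2\tau}$ equals $XG_1$ if $\tau<0$ and $XR^{-1}$ if $\tau>0$. With Observation~\ref{obs:reduce}, this gives the first assertion.

Let $p=2$. The first $R$--syllable of $w_2$ has exponent $2h_1+1$ if $v_1>0$ and $2h_1$ if $v_1<0$. By \eqref{eq:adm}, this is at least $3$ or at most $-2$. Its length is thus at least two, whether or not it merges with a preceding $R^{-1}$.

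Let $p\geq3$. In the six cases, $X$ is followed respectively by
\[
G_1G_2,\quad G_1G_2^{-1},\quad R^{-1}G_2^{-1},\quad R^{-1}G_2G_2,\quad R^{-1}G_2G_1^{v_1}G_2,\quad R^{-1}G_2G_1^{v_1}G_2^{-1}.
\]
Expanding gives the listed steps, followed by the syllable $R^{\pm2}$ of the last letter shown. This syllable survives unless that letter is negative and the next one is positive. In the second and third cases the next letter is negative by Observation~\ref{obs:reduce}. In the sixth case it is negative as well. This is clear if $n=1$ or $h_2\leq-2$, and if $h_2=-1$ then $v_2<0$ by \eqref{eq:adm}, since $v_1>0$.
\end{proof}

In particular, $Q_{p-1}K_{p,1}=X$ if $\tau>0$, and also if $\tau<0$, $\eps=-1$ and $p\geq3$. Since $|v_n(p)|\geq p$, we obtain
\begin{equation}\label{eq:rholow}
\rho_{p-1}(K_{p,1})=\begin{cases}
1-2\tau&\text{if }\tau>0,\ p\geq2,\\
-1-2\tau&\text{if }\tau<0,\ \eps=-1,\ p\geq3.
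\end{cases}
\end{equation}
The next lemma computes $\rho_j(K_{p,1})$ for all larger $j$. It shows that cabling moves the invariants $\rho_m$ and $u_m$ to higher indices without losing them.

\begin{lemma}\label{lem:rho}
Let $\tau\neq0$ and $m\geq1$, and suppose that $Q_mK$ has $k$ steps. Put $\alpha_m=e_k$ if $k\geq1$, $|v_k|=m$ and $e_{k+1}\neq e_k$, and put $\alpha_m=0$ otherwise. Let $\beta_m=\rho_m(K)-\alpha_m$. Then, for every $p\geq2$, we have $u_{pm}(K_{p,1})=u_m(K)$ and
\[
\rho_j(K_{p,1})=\begin{cases}
\alpha_m&\text{if }j=pm,\\
0&\text{if }pm<j<pm+p-1,\\
\beta_m&\text{if }j=pm+p-1.
\end{cases}
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:start}, the first $k$ steps of $K_{p,1}$ are $[e_i,v_i(p)]$ for $1\leq i\leq k$. The next step has $|v|<pm$. Indeed, if $k=n$ or $|h_{k+1}|\geq2$ it has $|v|=p-1$, and otherwise $|v_{k+1}|\leq m-1$, so that $|v_{k+1}(p)|\leq pm-1$.

Suppose that $i\leq k$ and $|v_i|=m$. None of $|v_1|,\dots,|v_k|$ is smaller than $m$, so \eqref{eq:adm} gives $\sgn v_i=e_i$, and also $\sgn v_i=e_{i+1}$ if $i<k$. Hence $|v_i(p)|=pm+p-1$, unless $i=k$ and $\alpha_m\neq0$, in which case $|v_k(p)|=pm$.

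Now suppose that $i\leq k$ and $|v_i|>m$. We claim that $|v_i(p)|>pm+p-1$. If $\sgn v_i=e_i$, then $\delta_i\geq0$ and $|v_i(p)|\geq p(m+1)$. Otherwise we apply \eqref{eq:adm} to the knot $K_{p,1}$. It shows that $i\geq2$ and $|v_i(p)|>|v_{i-1}(p)|$, and the claim follows from the previous paragraph and induction on $i$.

Thus $Q_{pm}K_{p,1}$ consists of the first $k$ steps, which proves the formula for $u_{pm}$. For $pm<j\leq pm+p-1$, the word $Q_jK_{p,1}$ consists of the first $k$ steps if $\alpha_m=0$, and of the first $k-1$ steps otherwise. The values of $\rho_j$ can now be read off from the lengths found above.
\end{proof}

\begin{lemma}\label{lem:middle}
If $\tau\neq0$ and $2\leq m\leq p-2$, then $\varphi_m(K_{p,1})=0$.
\end{lemma}

\begin{proof}
Put $g=p-m$. The $L$--syllables of length $m$ come from the letters $G_g^{\pm1}$, whose total exponent in \eqref{eq:cable} is $\tau-2\tau+\tau=0$. Such a letter loses its $L$--syllable exactly when it belongs to an adjacent pair $G_{c-1}G_c^{-1}$ or $G_cG_{c-1}^{-1}$ with $c\in\{g,g+1\}$. For a given $c$ with $2\leq c\leq p-1$, these pairs all occur within $G_{c-1}^{-2\tau}w_cG_c^{-2\tau}$. So the number $s$ of pairs of the first kind minus the number of the second kind does not depend on $c$. The signed number of lost syllables is $s$ for $c=g+1$ and $-s$ for $c=g$, and these cancel.
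\end{proof}

\section{Summands spanned by cables}\label{sec:summands}

We verify the two hypotheses of Lemma~\ref{lem:criterion} for the family $\Lambda$ of Section~\ref{sec:trunc}. We begin by evaluating $\theta_m$, $\kappa_m$ and $\xi_m$, each for a different class of companions. Observation~\ref{obs:reduce} is used throughout. Note that the letters following $w_2$ in \eqref{eq:cable} have index at least two, so that for $p\geq3$ they produce no $L$--syllable of length $p-1$ or more.

\begin{lemma}\label{lem:duals}
\leavevmode
\begin{enumerate}
\item If $\tau=0$ and $\eps=-1$, then $\theta_{p-1}(K_{p,1})=1$ for $p\geq3$.
\item If $\tau<0$ and $\eps=-1$, or if $\tau>0$ and $h_1\geq2$, then $\kappa_{p-1}(K_{p,1})=\pm1$ for $p\geq4$.
\item If $\tau\eps<0$, $m\geq4$ and $p\geq2$, then $\xi_m(K_{p,1})$ is $-\tau$ for $p=m+1$ and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
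(1) The word $w_2$ begins with $L^{2-p}R^{-2}$ and ends with $L^{1-p}R^{-1}$, and the syllables $R^{-2}$ and $L^{1-p}$ here survive. Hence
\[
K_{p,1}=(P_2K_{p,1})\,Y\,(S_{p-1}K_{p,1}),\qquad\text{where }Y=L^{p-2}w_2R.
\]
The last syllable of $P_2K_{p,1}$ comes from the end of $w_1$ together with $L^{2-p}$. Since the last two letters of $w_1$ are negative, it has length at least $2p-2$, and $S_{p-1}P_2K_{p,1}$ is empty. The exponent sum of $R$ in $w_2$ is $3\tau=0$, so $\theta_{p-1}(K_{p,1})=r(Y)=1$.

(2) Let $\tau<0$ and $\eps=-1$. By Lemma~\ref{lem:start}, $S_{p-1}P_2K_{p,1}=[1,1]$. The last letter of $w_2$ is preceded by a negative letter, and with the two letters after it, it gives $G_1^{-1}G_2G_2=L^{1-p}[1,p-2]R^2L^{p-2}$. Hence $P_2S_{p-1}K_{p,1}=[1,p-2]$ and $\kappa_{p-1}(K_{p,1})=1$.

Let $\tau>0$ and $h_1\geq2$. Now $S_{p-1}P_2K_{p,1}=[1,p-2]$. Since $v_n=h_1\geq2$, the last two letters of $w_2$ and the two after them give $G_1G_1G_2^{-1}G_2^{-1}=[1,p-1][1,1][-2,2-p]R^{-2}$. Hence $P_2S_{p-1}K_{p,1}=[1,1]$ and $\kappa_{p-1}(K_{p,1})=-1$.

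(3) By \eqref{eq:vanish} we may assume that $p\geq m+1\geq5$. The first $R$--syllable of length at least three comes from the first letter of $w_3$. If $\tau<0$ and $\eps=1$, put $Y=w_2$. Then
\[
P_2K_{p,1}=X[1,p-1],\qquad P_3K_{p,1}=X[1,p-1]\,Y\,[2,p-2]^{-2\tau}.
\]
If $\tau>0$ and $\eps=-1$, put $Y=R^{-1}w_2R$. Then
\[
P_2K_{p,1}=X[-1,2-p],\qquad P_3K_{p,1}=X\,Y\,[-1,2-p][-2,2-p]^{2\tau-1}[-2,3-p].
\]
In both cases $Y$ reduces to a standard word whose steps have $|v|\leq p-1$, and the last steps of $X$ and of $Y$ have $|v|=p-1$.

For a standard word $x$, write $S_{m+1}x=x^{(m)}S_mx$. Then
\[
\xi_m(K_{p,1})=\chi_m\bigl((P_3K_{p,1})^{(m)}\bigr)-\chi_m\bigl((P_2K_{p,1})^{(m)}\bigr).
\]
If $m\leq p-2$, the two words on the right differ only by copies of $[2,m]$ or $[-2,-m]$, on which $\chi_m$ vanishes. If $m=p-1$, they differ by $Y$. We have $r(Y)=3\tau$. Moreover $(\varphi_{p-1}+\varphi_{p-2})(Y)$ equals the signed number $2\tau$ of letters in $w_2$, because $L$--syllables merge only in pairs of opposite sign. So $\chi_{p-1}(Y)=3\tau-4\tau=-\tau$.
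\end{proof}

\begin{proposition}\label{prop:tail}
If $\tau\neq0$ or $\eps=-1$, then $\{K_{p,1}\}_{p=1}^\infty$ satisfies hypothesis \textup{(ii)} of Lemma~\ref{lem:criterion}. Consequently, so does any subfamily.
\end{proposition}

\begin{proof}
Given $\Lambda_0$, choose $M\geq4$ such that the members of $\Lambda$ with index $m\geq M$ vanish on $K$ and do not lie in $\Lambda_0$. Put $p_0=M+1$. Suppose that $c_p\in\Q/\Z$ and $\sum\lambda(K_{p,1})c_p=0$ for all $\lambda\notin\Lambda_0$.

In the situations of Lemma~\ref{lem:duals}(1) and (2) we can take $N=1$. For if the largest $p$ with $c_p\neq0$ were at least $p_0$, then \eqref{eq:vanish} and the relation given by $\theta_{p-1}$ or $\kappa_{p-1}$ would force $c_p=0$. In the situation of Lemma~\ref{lem:duals}(3), the relation given by $\xi_{p-1}$ is $\tau c_p=0$ for $p\geq p_0$, and we take $N=\tau$.

The only remaining case is $\tau>0$ and $h_1=1$. For $p\geq5$, the integer $z=\nu_{p-1}(K_{p,1})$ is the signed number of letters $G_1^{\pm1}$ of $w_2$, outside the first block $G_1^{v_1}$, that keep their $L$--syllable. It does not depend on $p$. For $m\geq M$, Lemmas~\ref{lem:start} and~\ref{lem:middle} show that $\nu_m(K_{p,1})$ is $-1$ if $p=m+2$ and is zero if $p\geq m+3$. Together with \eqref{eq:vanish}, this turns the relation given by $\nu_m$ into $c_{m+2}=zc_{m+1}$. Therefore
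\begin{equation}\label{eq:geometric}
c_p=z^{p-p_0}c_{p_0}\qquad\text{for }p\geq p_0.
\end{equation}
If $|z|\leq1$, then $c_p=0$ for all $p>p_0$, since $(c_p)$ has finite support. We are then done after increasing $p_0$ by one.

Suppose that $|z|\geq2$. Take $m\geq M$ so large that $\rho_m(K_{p,1})=0$ for $p<p_0$. By \eqref{eq:geometric}, the relation given by $\rho_m$ is $N_mc_{p_0}=0$, where
\[
N_m=\sum_{p\geq p_0}\rho_m(K_{p,1})\,z^{p-p_0}.
\]
It remains to find an $m$ with $N_m\neq0$. By the last two cases of Lemma~\ref{lem:start}, $\rho_m(K_{p,1})=0$ for $p\geq m+3$, while $a=\rho_m(K_{m+2,1})$ is $1$ if $v_1=1$ and $e_2=-1$, and is $0$ otherwise. By \eqref{eq:rholow} and Lemma~\ref{lem:rho}, the values for $p=m+1$ and $p=m$ are $1-2\tau$ and $\alpha_1$. By Lemma~\ref{lem:rho} again, the values for $p<m$ are bounded independently of $m$ and $p$, and they vanish unless $p$ divides $m$ or $m+1$. Hence, as $m\to\infty$,
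\[
N_m=z^{m-p_0}\bigl(az^2+(1-2\tau)z+\alpha_1\bigr)+O\bigl(|z|^{m/2}\bigr).
\]
If $a=0$, the expression in parentheses is non-zero because $|(1-2\tau)z|\geq2>|\alpha_1|$. If $a=1$, then \eqref{eq:adm} rules out $h_2=-1$, so $Q_1K=[1,1]$ and $\alpha_1=1$. The expression is then congruent to $1$ modulo $z$, and is again non-zero. So $N_m\neq0$ for large $m$.
\end{proof}

We turn to hypothesis (i). We will use Hom's formula~\cite[Theorem 1]{Hom14a}, by which $\tau(K_{2,1})$ is $2\tau$ if $\eps=1$ and is $2\tau+1$ if $\eps=-1$.

\begin{proposition}\label{prop:modl}
Let $\ell$ be a prime, and let $c_p\in\Z/\ell\Z$ satisfy $\sum_{p\geq1}\lambda(K_{p,1})c_p=0$ for all $\lambda\in\Lambda$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\tau=1$, or $\tau$ is negative and not divisible by $\ell$;
\item[(b)] $c_1=0$, and either $\tau>0$ or $\eps=-1$.
\end{enumerate}
Then every $c_p$ is zero.
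\end{proposition}

\begin{proof}
All congruences are modulo $\ell$. Since the $\tau$--invariant is $\sum m\varphi_m$, the assumed relation holds for it as well. Suppose that some coefficient is non-zero, and let $p$ be the largest index with $c_p\neq0$. If $p=1$, then (a) holds and $\tau c_1=0$, which is absurd. So $p\geq2$.

If $\tau=0$, then (b) holds and $\eps=-1$. When $p\geq3$, the relation for $\theta_{p-1}$ gives $c_p=0$ by \eqref{eq:vanish} and Lemma~\ref{lem:duals}(1). When $p=2$ we use $\tau(K_{2,1})=1$ instead. We may thus assume that $\tau\neq0$.

We first claim that
\begin{equation}\label{eq:claim}
\rho_j(K_{p,1})\equiv0\qquad\text{for all }j\geq p-1.
\end{equation}
If not, take the largest $j$ for which this fails. For $2\leq q<p$ we have $j\geq q$. By Lemma~\ref{lem:rho}, $\rho_j(K_{q,1})$ is zero, or is $\alpha_m$ with $j=qm$, or is $\beta_m$ with $j=qm+q-1$. In the last two cases it equals $\rho_{j'}(K_{p,1})$ for some $j'>j$, so $\rho_j(K_{q,1})\equiv0$. Likewise
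\[
\rho_j(K)=\alpha_j+\beta_j=\rho_{pj}(K_{p,1})+\rho_{pj+p-1}(K_{p,1})\equiv0.
\]
The relation for $\rho_j$ now gives $c_p=0$, and this contradiction proves \eqref{eq:claim}. There are four cases left to exclude.

\emph{Case 1: $p\geq3$ and $\tau\equiv0$.} Here (b) holds, so $\rho_{p-1}(K_{p,1})\equiv\pm1$ by \eqref{eq:rholow}. This contradicts \eqref{eq:claim}.

\emph{Case 2: $p\geq3$ and $\tau\not\equiv0$.} Group the indices $k\in\{1,\dots,n\}$ according to the increasing affine function $f(q)=|v_k(q)|$, and let $\gamma_f$ be the sum of $\sgn v_k$ over the group belonging to $f$. By Lemma~\ref{lem:start},
\[
\varphi_j(K_{q,1})=\sum_{f(q)=j}\gamma_f\qquad\text{whenever }j\geq q\geq1.
\]
Since $\sum_f\gamma_ff(1)=\tau\not\equiv0$, there is an $f$ with $\gamma_f\not\equiv0$. Choose one for which $j=f(p)$ is as large as possible, and recall that $j\geq p$. Because $p\geq3$ and $|\delta_k|\leq1$, a function of the form \eqref{eq:length} is determined by its value at $p$. Thus $\varphi_j(K_{p,1})=\gamma_f\not\equiv0$. If $q<p$ and $f'(q)=j$, then $f'(p)>j$ and so $\gamma_{f'}\equiv0$. Thus $\varphi_j(K_{q,1})\equiv0$ for $q<p$, and the relation for $\varphi_j$ gives $c_p=0$.

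\emph{Case 3: $p=2$ and $\tau>0$.} By \eqref{eq:rholow} and \eqref{eq:claim}, $2\tau\equiv1$. So $\ell$ is odd and $\tau\neq1$, whence (b) holds and $c_1=0$. Now $\tau(K_{2,1})$ is congruent to $1$ or $2$, which forces $c_2=0$.

\emph{Case 4: $p=2$ and $\tau<0$.} If $\tau\equiv0$, then $c_1=0$ and $\eps=-1$, and $\tau(K_{2,1})=2\tau+1\equiv1$ forces $c_2=0$. Otherwise, Lemma~\ref{lem:start} gives $u_1(K_{2,1})=r(X[1,1])=-\tau\not\equiv0$. Take the largest $j$ with $u_j(K_{2,1})\not\equiv0$. By Lemma~\ref{lem:rho}, $u_j(K)=u_{2j}(K_{2,1})\equiv0$, and the relation for $u_j$ gives $c_2=0$.
\end{proof}

We can now prove the remaining results of the introduction.

\begin{restateone}
If $\tau(K)=\pm1$, then $\{K_{p,1}\}_{p=1}^\infty$ is a basis for an infinite rank summand of $\C$.
\end{restateone}

\begin{proof}
Apply Lemma~\ref{lem:criterion} to the family $\Lambda$, which is locally finite by Observation~\ref{obs:vanish}. Hypothesis (i) holds by Proposition~\ref{prop:modl}(a), and hypothesis (ii) by Proposition~\ref{prop:tail}.
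\end{proof}

\begin{restatepos}
If $\tau(K)>0$, or if $\eps(K)=-1$, then $\{K_{p,1}\}_{p=2}^\infty$ is a basis for an infinite rank summand of $\C$.
\end{restatepos}

\begin{proof}
Argue in the same way, using Proposition~\ref{prop:modl}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sign}]
If $\eps(K)=-1$, this is Theorem~\ref{thm:pos}. If $\eps(K)=1$, apply that theorem to $-K$, and use $\eps(-K)=-1$ and $K_{p,-1}=-\bigl((-K)_{p,1}\bigr)$. If $K$ is topologically slice, then so are the knots $K_{p,\pm1}$, and a retraction of $\C$ onto their span restricts to a retraction of $\T$.
\end{proof}

\begin{remark}\label{rem:T27}
The truncations cannot be omitted from the argument. Let $K=T_{2,7}$, whose word is $[1,1]^3$, and let $\mathbf e_1,\mathbf e_2,\dots$ be the standard basis of $A=\bigoplus_{m\geq1}\Z$. By Proposition~\ref{prop:HW}, for $p\geq2$ the vector $(\varphi_m(K_{p,1}))_m$ is
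\[
(p-1)\mathbf e_1-3\mathbf e_{p-1}+\mathbf e_p+2\mathbf e_{2p-1}.
\]
Let $B$ be the span of these vectors. The last non-zero coordinate of any non-zero element of $B$ has odd index, so $A/B$ has infinite rank. On the other hand, $(A/B)\otimes\Z/2\Z$ is generated by $\mathbf e_1$. Thus $A/B$ is not free, and $B$ is not a summand of $A$.
\end{remark}

\begin{remark}\label{rem:remaining}
Suppose that $\eps=1$ and $\tau\leq-2$, as in Question~\ref{q:remaining}. Propositions~\ref{prop:tail} and~\ref{prop:modl}(a) establish everything required by Lemma~\ref{lem:criterion}, except for hypothesis (i) at the primes dividing $\tau$. Case 1 above breaks down there because $\rho_{p-1}(K_{p,1})=-2\tau$.
\end{remark}

\end{document}
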